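\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}

\title{Global boundedness of radial solutions to the planar urban crime model:
an iISS approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two aims. The first is to construct Lyapunov functions for the
two-dimensional urban crime model of Short et al., regarded as an
interconnection of two bilinear parabolic systems. The second is to decide
whether its radially symmetric solutions can blow up. The construction works in
every smooth bounded convex planar domain, and it leads to a small-gain
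condition which involves only the mass of offenders. We show that radial
solutions always satisfy this condition. Consequently, in a disk, radial data of
any size generate global classical solutions for every value of the sensitivity
and of the diffusivity. If the source of attractiveness persists, these
solutions are ultimately bounded by a constant independent of the initial data.
Two examples treat non-symmetric solutions, with a small mass of offenders and
with an arbitrarily weak logistic damping.
\end{abstract}

\section{Introduction}

The formation of hotspots of residential burglary was described by Short et al.\
\cite{Short} by means of the system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
u_t&=\Delta u-\chi\nabla\cdot(u\nabla\ln v)-uv+B_1(x,t),\\
v_t&=d\Delta v-v+uv+B_2(x,t).
\end{aligned}
\right.
\end{equation}
Here $u$ is the density of offenders, $v$ is the attractiveness of a site, and
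$B_1,B_2\ge0$ are external sources. The model is posed in the plane, and its
derivation gives $\chi=2$. Offenders move towards attractive sites, and each
offence makes the site more attractive. The basic analytical question is whether
this feedback can turn a hotspot into a singularity.

Local solvability was studied in \cite{RB}. In one space dimension solutions are
global \cite{RW,WWF}. In two dimensions global classical solutions have been
obtained for small sensitivities, such as $\chi<1$ in \cite{Fre}, and under
smallness conditions on the parameters or on the data \cite{AKL,TW}. Large data
have been treated after a modification of the model, for instance by
porous-medium diffusion \cite{RW2} or by superquadratic damping \cite{Hei}.

The closest earlier result is due to Winkler \cite{Win}. For \eqref{sys} with
$\chi=2$ and $d=1$ in a disk, he constructed global renormalized solutions for
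large radial data. This notion of solution admits singularities at the centre of
the disk. To our knowledge, it has remained open whether they occur. For the
classical Keller--Segel system in a disk they do \cite{HV}.

This paper shows that for \eqref{sys} they do not occur, for any $\chi>0$ and
$d>0$. We also obtain bounds which are uniform in time. The problem for
\eqref{sys} with large mass and without symmetry is not settled here.

The approach has parallels with the work of Mironchenko and Ito \cite{MI} on
input-to-state stability (ISS) and integral ISS (iISS) of interconnected
parabolic systems. They observed that a bilinear subsystem dictates the space in
which its input has to be measured. The other subsystem should therefore be
equipped with a Lyapunov function at the matching Sobolev level. The bilinearity
is absorbed by a function of the form $\ln(1+Z)$, and the loop is closed by a
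sum of Lyapunov functions under a small-gain condition. We use their terminology
and, in the example with logistic damping, their logarithmic function,
although the theorems of \cite{MI} do not apply to \eqref{sys} directly.

The obstacle is that $w=\ln v$ solves an equation containing $|\nabla w|^2$.
Because of this term, the usual energy estimates for $w$ close only if
$\nabla w$ is locally small. However, the density is compressed only where
$\Delta w$ is negative, so it suffices to measure the negative part of
$\Delta w$. In two dimensions the cubic terms in the $L_2$ estimate of this part
cancel. This is an integral version of the Li--Yau inequality \cite{LY}; see
\cite{BPS} for related $L_p$ versions of the Aronson--B\'enilan estimate. The
resulting choice of spaces is shown in Table~\ref{tab}.

Section~\ref{sec:form} states the problem and the main result.
Sections~\ref{sec:v} and~\ref{sec:u} provide dissipation inequalities for the
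two subsystems, and Section~\ref{sec:sg} combines them into a small-gain
theorem. Section~\ref{sec:rad} verifies the small-gain condition for radial
solutions and completes the proof. Section~\ref{sec:ex} contains the
non-symmetric examples, and Section~\ref{sec:conc} concludes. Standard
inequalities are collected in the Appendix.

\subsection*{Notation}
The open disk with centre $x$ and radius $r$ is $D_r(x)$, and $D_r=D_r(0)$.
Integrals without a domain are taken over $\Omega$. The norm of $L_p(\Omega)$ is
$\|\cdot\|_p$, and $\|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2$. We write
$s_+=\max\{s,0\}$. A dot denotes the time derivative along solutions.

\begin{table}[t]
\caption{Quantities measured in the two subsystems ($k$ is a free parameter).}
\label{tab}
\begin{center}
\begin{tabular}{lll}
\hline
 & State & Input\\ \hline
Attractiveness & $(-d\Delta\ln v-k)_+\in L_2$ & $\nabla u\in L_2$\\
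Density & $u\in L_2$ & $(-d\Delta\ln v-k)_+\in L_2$\\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Problem formulation}\label{sec:form}

Let $\Omega\subset\R^2$ be a bounded convex domain with smooth boundary, and let
$\chi,d>0$. We consider \eqref{sys} with
\begin{equation}\label{bc}
\partial_\nu u=\partial_\nu v=0\ \text{ on }\partial\Omega,\qquad
(u,v)|_{t=0}=(u_0,v_0).
\end{equation}
The following assumption is in force throughout.

\begin{assumption}
The initial data satisfy $u_0\in C(\overline\Omega)$,
$v_0\in W^{1,4}(\Omega)$, $u_0\ge0$ and $\min v_0>0$. The sources $B_1,B_2$ are
smooth and nonnegative on $\overline\Omega\times[0,\infty)$. There is $b>0$ such
that $B_1\le b$ and $\|B_2(\cdot,t)\|_{C^2(\overline\Omega)}\le b$ for all
$t\ge0$.
\end{assumption}

By the comparison principle and by integration of \eqref{sys}, solutions obey
\begin{equation}\label{basic}
v\ge e^{-t}\min v_0,\qquad
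\frac{d}{dt}\int(2u+v)\le-\int uv-\int v+3b|\Omega|.
\end{equation}
Thus $v$ stays away from zero on bounded time intervals, and the standard local
theory applies (see \cite{Ama}, \cite[Lemma 3.1]{BBTW} and \cite{Win}).

\begin{proposition}\label{prop:loc}
Problem \eqref{sys}, \eqref{bc} has a unique classical solution with $u\ge0$ and
$v>0$ on a maximal interval $[0,\Tm)$. It is smooth on
$\overline\Omega\times(0,\Tm)$. If $\Tm<\infty$, then
$\|u(t)\|_\infty+\|v(t)\|_{W^{1,4}}$ is unbounded as $t\to\Tm$.
\end{proposition}

By uniqueness, radial data and sources in a disk give radial solutions. Our main
result is the following.

\begin{theorem}\label{thm:main}
Let $\Omega=D_R$, let $\chi,d>0$ be arbitrary, and let $u_0,v_0,B_1,B_2$ be
radially symmetric. Then:
\begin{enumerate}
\item The classical solution of \eqref{sys}, \eqref{bc} is global.
\item If $\int B_2(\cdot,t)\ge b_*>0$ for all $t\ge0$, then the solution is
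bounded and
\[
\limsup_{t\to\infty}\big(\|u(t)\|_\infty+\|v(t)\|_\infty\big)
\le C(R,\chi,d,b,b_*).
\]
\end{enumerate}
\end{theorem}

All estimates below are derived on a bounded or unbounded interval
$J=[t_0,t_1)\subset(0,\Tm)$ on which
\begin{equation}\label{H}
\|u(t)\|_1+\|v(t)\|_1\le m,\qquad v\ge v_*>0.
\end{equation}
By \eqref{basic}, such $m$ and $v_*$ exist whenever $J$ is bounded. The letter
$C$ denotes positive constants which depend only on $\Omega,\chi,d,b,m,v_*$.
Further dependencies are shown by subscripts.

It is enough to estimate $u$ in $L_2$, as the next statement shows.

\begin{proposition}\label{prop:boot}
If $\|u(t)\|_2\le A$ on $J$, then for every $\tau>0$ we have
$\|u(t)\|_\infty+\|v(t)\|_{W^{1,4}}\le C_{A,\tau}$ for all $t\in J$ with
$t\ge t_0+\tau$.
\end{proposition}

\begin{proof}
Put $\vartheta(t)=\min\{1,t-t_0\}$. For $t'\in J$ let $S$ be the supremum of
$\vartheta(t)\|v(t)\|_\infty$ over $[t_0,t']$. Apply Duhamel's formula to $v$ on
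$[t-\vartheta(t)/2,t]$. By \eqref{gauss}, the heat semigroup at time $s\le1$
maps $L_1$ and $L_{3/2}$ to $L_\infty$ with norms at most $C/s$ and
$Cs^{-2/3}$. Since
\[
\|uv\|_{3/2}\le\|u\|_2\|v\|_6\le Am^{1/6}\|v\|_\infty^{5/6},
\]
we get $S\le C+C_AS^{5/6}$. Hence $v$ is bounded for $t\ge t_0+\tau/3$.

From that time on $uv$ is bounded in $L_2$. The semigroup maps $L_2$ to
$W^{1,4}$ with norm at most $Cs^{-3/4}$, so $\|v\|_{W^{1,4}}$ is bounded for
$t\ge t_0+2\tau/3$. For these times
\[
\|u\nabla\ln v\|_3\le\|u\|_{12}\|\nabla\ln v\|_4
\le C_{A,\tau}\|u\|_\infty^{5/6}.
\]
The operator $e^{s\Delta}\nabla\cdot$ maps $L_3$ to $L_\infty$ with norm at most
$Cs^{-5/6}$. Repeating the first step for $u$, starting at $t_0+2\tau/3$,
finishes the proof.
\end{proof}

\section{An ISS Lyapunov function for the attractiveness: a one-sided Sobolev
norm}\label{sec:v}

Set $w=\ln v$ and $P=-d\Delta w$. The second equation of \eqref{sys} becomes
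\begin{equation}\label{w}
w_t=-P+d|\nabla w|^2+u-1+\frac{B_2}{v},\qquad\partial_\nu w=0.
\end{equation}
For a threshold $k=k(t)$ define
\[
\xi=(P-k)_+,\qquad Y=\frac1d\|\xi\|_2^2.
\]
The function $Y$ satisfies an ISS dissipation inequality, up to an additive
constant, and its decay rate can be prescribed.

\begin{theorem}\label{thm:v}
Let $k$ be continuously differentiable with $k\ge1$ and $\dot k\ge-k^2$. Then
\begin{equation}\label{Y}
\dot Y\le-kY+\|\nabla u\|_2^2+C,
\end{equation}
where $C$ does not depend on $k$.
\end{theorem}

\begin{proof}
We have $P_t=-d\Delta w_t$ and $\partial_\nu w_t=0$. Integration by parts and
\eqref{w} give
\begin{equation}\label{Y1}
\begin{aligned}
\frac12\dot Y+\frac{\dot k}{d}\int\xi=\int\nabla\xi\cdot\nabla w_t
&=-\|\nabla\xi\|_2^2+d\int\nabla\xi\cdot\nabla|\nabla w|^2\\
&\quad+\int\nabla\xi\cdot\nabla u+\int\nabla\xi\cdot\nabla\frac{B_2}{v}.
\end{aligned}
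\end{equation}
In two dimensions $2|D^2w|^2\ge(\Delta w)^2$, and therefore
\[
d^2\Delta|\nabla w|^2=2d^2|D^2w|^2-2d\nabla w\cdot\nabla P
\ge P^2-2d\nabla w\cdot\nabla P.
\]
Moreover, $\partial_\nu|\nabla w|^2\le0$ by Proposition~\ref{prop:convex}. Since
$P=\xi+k$ wherever $\xi>0$, we obtain
\begin{equation}\label{cancel}
\begin{aligned}
d^2\int\nabla\xi\cdot\nabla|\nabla w|^2
&\le-\int\xi P^2+d\int\nabla w\cdot\nabla(\xi^2)\\
&=-\int\xi P^2+\int\xi^2P=-k\int\xi^2-k^2\int\xi.
\end{aligned}
\end{equation}

Next consider the source. Where $\xi>0$ we have $\Delta w<0$, and so
$\Delta(1/v)=(|\nabla w|^2-\Delta w)/v\ge0$. Two integrations by parts yield
\begin{align*}
\int B_2\nabla\xi\cdot\nabla\frac1v
&\le-\int\xi\nabla B_2\cdot\nabla\frac1v
=\int\frac1v\nabla\cdot(\xi\nabla B_2)
-\int_{\partial\Omega}\frac{\xi}{v}\,\partial_\nu B_2.
\end{align*}
By $v\ge v_*$ and the trace inequality, the last term in \eqref{Y1} is thus at
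most $C\|\xi\|_{H^1}$. Inserting these bounds into \eqref{Y1} and using
$\dot k+k^2\ge0$, we arrive at
\begin{align*}
\dot Y&\le-2kY-2\|\nabla\xi\|_2^2+2\|\nabla\xi\|_2\|\nabla u\|_2+C\|\xi\|_{H^1}\\
&\le-2kY+\|\nabla u\|_2^2+Y+C.
\end{align*}
As $k\ge1$, this implies \eqref{Y}.
\end{proof}

\begin{remark}
Neither a bound for $\nabla w$ nor a pointwise upper bound for $v$ is used. In
dimension $n$ the term $-\int\xi P^2$ in \eqref{cancel} would carry the factor
$2/n$, so the cubic terms could not be discarded for $n\ge3$.
\end{remark}

\section{A bilinear estimate for the density: $L_2$ state space}\label{sec:u}

Let $c_\Omega$ be the constant in \eqref{GN}, and put
\[
X=\|u\|_2^2,\qquad\beta=\frac{c_\Omega\chi^2}{2d}.
\]
The quantity $Y$ enters the dynamics of $X$ as a bilinear input. The available
dissipation is governed by the concentration function
\begin{equation}\label{Theta}
\Theta_\rho(t)=\|u(t)\|_1\,\sup_{x\in\R^2}\int_{D_\rho(x)\cap\Omega}u(t),
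\qquad\rho>0.
\end{equation}

\begin{theorem}\label{thm:u}
For every threshold $k$ and every $\rho>0$,
\begin{align}
\dot X&\le-\frac32\|\nabla u\|_2^2
+\Big(\frac{\chi k}{d}+\beta Y+\frac12\Big)X+2bm,\label{X}\\
X^2&\le c_\Omega\Theta_\rho\big(\|\nabla u\|_2^2+C_\rho X\big).\label{Nash}
\end{align}
\end{theorem}

\begin{proof}
Multiplying the first equation of \eqref{sys} by $2u$ and integrating, we get
\[
\dot X\le-2\|\nabla u\|_2^2+\frac\chi d\int u^2P+2bm.
\]
Here $P\le k+\xi$, and by \eqref{GN}
\[
\frac\chi d\int u^2\xi\le\frac\chi d(c_\Omega X)^{1/2}\|u\|_{H^1}(dY)^{1/2}
\le\frac12\|u\|_{H^1}^2+\beta XY.
\]
This proves \eqref{X}.

Take finitely many smooth functions $\varphi_i\ge0$, each supported in a disk of
radius $\rho$, with $\sum\varphi_i^2=1$ on $\Omega$. The Cauchy--Schwarz
inequality gives $\sum\|\varphi_iu\|_1^2\le\Theta_\rho$. Since
$\sum\varphi_i\nabla\varphi_i=0$, we also have
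$\sum\|\varphi_iu\|_{H^1}^2\le\|\nabla u\|_2^2+C_\rho X$. By \eqref{GN},
\[
X=\sum\|\varphi_iu\|_2^2
\le c_\Omega^{1/2}\sum\|\varphi_iu\|_1\|\varphi_iu\|_{H^1},
\]
and the Cauchy--Schwarz inequality for the sum yields \eqref{Nash}.
\end{proof}

\section{Interconnection of the two subsystems}\label{sec:sg}

Let $Z=X+Y$. The sum of \eqref{Y} and \eqref{X} reads
\begin{equation}\label{Z}
\dot Z\le-\frac12\|\nabla u\|_2^2-kZ
+\Big(\Big(1+\frac\chi d\Big)k+\beta Y+\frac12\Big)X+C.
\end{equation}
It provides both a Lyapunov function of the logarithmic form used in \cite{MI}
and a small-gain condition.

\begin{theorem}\label{thm:sg}
The following statements hold on $J$.
\begin{enumerate}
\item\label{it:iiss} For every constant $k\ge1$ the function $V=\ln(1+Z/k)$
satisfies
\begin{equation}\label{iiss}
\dot V\le-\frac{kZ}{k+Z}+C\big(1+\|u\|_2^2\big),
\end{equation}
with $C$ independent of $k$.
\item\label{it:sg} Suppose that for some $\rho>0$
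\begin{equation}\label{sg}
\Theta_\rho(t)\le\eps_0:=\frac{2d^3}{c_\Omega^2\chi^2(\chi+2d)^2}
\qquad\forall t\in J.
\end{equation}
Then for every $\tau>0$ we have
$\|u(t)\|_\infty+\|v(t)\|_{W^{1,4}}\le C_{\rho,\tau}$ for all $t\in J$ with
$t\ge t_0+\tau$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item~\ref{it:iiss} follows on dividing \eqref{Z} by $k+Z$.

For Item~\ref{it:sg} put $\gamma=2+\chi/d$, so that
$c_\Omega\eps_0\beta\gamma^2=1$. Then \eqref{Nash} and \eqref{sg} give
\begin{equation}\label{diss}
\|\nabla u\|_2^2\ge\beta\gamma^2X^2-C_\rho X.
\end{equation}
For $t>t_0$ choose
\[
k(t)=\beta K(t),\qquad K(t)=K_0+\frac{4}{\beta(t-t_0)},
\]
where $K_0\ge1/\beta$ is fixed below. We have $\dot K\ge-\beta K^2/4$, so $k$ is
admissible in Theorem~\ref{thm:v}.

We claim that $Z<K$ on $(t_0,t_1)$. This holds near $t_0$, because
$Z\le X+\|P\|_2^2/d$ is bounded there. Suppose that $Z=K$ at some first time. At
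that time $\dot Z\ge\dot K$. On the other hand, \eqref{Z}, \eqref{diss} and
$X,Y\le K$ yield
\begin{align*}
\dot Z&\le-\frac\beta2\gamma^2X^2-\beta K^2+\beta\gamma KX+C_\rho(1+K)\\
&\le-\frac\beta2K^2+C_\rho(1+K).
\end{align*}
The constant $C_\rho$ is independent of $K_0$. Take $K_0$ so large that
$C_\rho(1+K)<\beta K^2/4$ for all $K\ge K_0$. Then $\dot Z<\dot K$, a
contradiction. Hence $\|u(t)\|_2^2\le K(t)$, and Proposition~\ref{prop:boot},
applied from the time $t_0+\tau/2$, completes the proof.
\end{proof}

\section{The small-gain condition for radial solutions}\label{sec:rad}

In this section $\Omega=D_R$ and the solution is radial. Fix $\tau_0\in(0,1]$
and a time $T$ such that $[T_0,T]\subset J$, where $T_0=T-\tau_0$. Constants may
now depend on $\tau_0$, but not on $T$. Our goal is the following statement.

\begin{theorem}\label{thm:conc}
For every $\eps>0$ there is $\rho>0$, depending only on $\eps$, $\tau_0$, $R$,
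$\chi$, $d$, $b$, $m$ and $v_*$, such that $\int_{D_\rho}u(T)\le\eps$.
\end{theorem}

The argument has three parts. First, the bound on the mass of $v$ is used to
find scales on which $\ln v$ has bounded mean oscillation. Next, we show that on
such a scale the density is spread out at some moment. Finally, we show that a
fixed amount of mass is then left behind, which can happen only boundedly many
times.

\subsection{Selection of scales}

For $0<\rho\le\sqrt{\tau_0}$ let
\[
Q_\rho=(\overline{D_\rho}\cap\overline\Omega)\times[T-\rho^2,T],\qquad
I(\rho)=\min_{Q_\rho}v.
\]
The function $I$ is continuous and nonincreasing. Put
$r_*=\min\{R,\sqrt{\tau_0/2}\}$. For $\rho\le r_*$, \eqref{H} gives
$v_*\le I(\rho)\le m/(\pi\rho^2)$. We call a radius $r\in(0,r_*]$ \emph{good} if
\begin{equation}\label{good}
I(\rho)\le I(r)\max\{1,r/\rho\}^3\qquad\forall\rho\in(0,\sqrt{\tau_0}].
\end{equation}

\begin{lemma}\label{lem:good}
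For every $r_0\in(0,r_*]$ there is a good radius
$r\in[\pi v_*r_0^3/m,\,r_0]$.
\end{lemma}

\begin{proof}
The function $\rho^3I(\rho)$ tends to zero as $\rho\to0$, so it attains its
maximum over $(0,r_0]$ at some $r$. Then \eqref{good} holds for $\rho\le r$ by
maximality and for $\rho\ge r$ by monotonicity. Moreover,
$v_*r_0^3\le r^3I(r)\le mr/\pi$.
\end{proof}

Away from the origin, a radial function of bounded mass is a subcritical
potential for the heat equation. This turns \eqref{good} into an upper bound for
$v$ which is valid up to the time $T$.

\begin{lemma}\label{lem:harn}
If $r$ is good, then
\begin{equation}\label{harn}
I(r)\le v(x,t)\le CI(r)\Big(\frac r{|x|}\Big)^5\qquad
\forall(x,t)\in Q_r,\ x\ne0.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\overline\Omega\setminus\{0\}$ and $t\in(T_0,T]$ define
\[
\omega(x,t)=\frac{r+\sqrt{T-t}}{|x|}+\frac1{\sqrt{t-T_0}}\ge1,
\]
and let $S$ be the supremum of $v/\omega^5$ over this set. It is finite. On
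$Q_r$ we have $\omega\le Cr/|x|$, so it suffices to prove $S\le CI(r)$.

Fix $(x,t)$ and write $\omega=\omega(x,t)$. With $\delta\in(0,1/2]$ to be chosen
later, let
\[
\tau=\delta^2\min\{|x|^2,\,t-T_0\}.
\]
If $|y|\ge|x|/2$ and $t-\tau\le s\le t$, then
$\omega(y,s)\le2\omega+2\le4\omega$. For such $(y,s)$ we therefore have
\begin{equation}\label{slow}
v(y,s)\le4^5S\omega^5.
\end{equation}

Let $\zeta$ be a smooth function with values in $[0,1]$ which vanishes for
$|y|\le|x|/2$, equals one for $|y|\ge3|x|/4$, and satisfies
$|\nabla\zeta|^2+|\Delta\zeta|\le C/|x|^2$. Then $\zeta v$ satisfies the Neumann
condition, and
\[
(\partial_t-d\Delta)(\zeta v)
\le\zeta uv+b-2d\nabla\cdot(v\nabla\zeta)+dv\Delta\zeta.
\]
We apply Duhamel's formula on $[t-\tau,t]$ with the Neumann heat kernel $G$, and
use \eqref{gauss} for each term.

The integral of $G_s(x,\cdot)$ along a circle, with respect to arc length, is at
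most $C/\sqrt s$. Since $u$ is radial, it follows that
\[
\int_0^\tau\!\!\int_{|y|\ge|x|/2}G_s(x,y)u(y,t-s)\,dy\,ds
\le\int_0^\tau\frac{Cm}{|x|\sqrt s}\,ds\le C\delta.
\]
For the terms created by the cutoff we have
\[
\int_0^\tau\!\!\int\big(|\nabla_yG_s||\nabla\zeta|+G_s|\Delta\zeta|\big)dy\,ds
\le C\Big(\frac{\sqrt\tau}{|x|}+\frac{\tau}{|x|^2}\Big)\le C\delta.
\]
Also $\int_{|y|\ge2|x|}G_\tau(x,y)\,dy\le C\delta$. Together with \eqref{slow}
these bounds give
\begin{equation}\label{duh}
v(x,t)\le CE+b+C\delta S\omega^5,\qquad
E:=\frac1\tau\int_{D_{2|x|}\cap\Omega}v(t-\tau),
\end{equation}
with $C$ independent of $\delta$.

We claim that $E\le C_\delta I(r)\omega^5$. If $t-T_0\le|x|^2$, then
$E\le m/\tau\le m\delta^{-2}\omega^2$, and the claim follows from
$I(r)\ge v_*$. Otherwise $\tau=\delta^2|x|^2$. Put $\sigma=T-t+\tau$ and
$\rho=\sqrt\sigma/2$. For $(z,t')\in Q_\rho$ and $|y|\le2|x|$ we have
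\[
\tfrac34\sigma\le t'-(t-\tau)\le\sigma\le1,\qquad|z-y|^2\le C_\delta\sigma.
\]
Since $v_t\ge d\Delta v-v$, the lower bound in \eqref{gauss} yields
$\tau E\le C_\delta\sigma I(\rho)$. Moreover, $\sigma/\tau\le C_\delta\omega^2$
and $r/\rho\le2\omega/\delta$. Now \eqref{good} proves the claim.

Thus \eqref{duh} implies $S\le C_\delta I(r)+C\delta S$. It remains to choose
$\delta$ with $C\delta\le1/2$.
\end{proof}

\subsection{Spreading of the density}

The next step rests on logarithmic estimates of Moser's type \cite{Mos}.
Estimating $\nabla\ln(1+u)$ by $\nabla\ln v$ and combining the result with the
Moser--Trudinger inequality is a familiar device in the theory of generalized
solutions of chemotaxis systems, developed by Winkler and others; cf.\
\cite{Win16,Hei}. Here we need it in a scale-invariant form.

\begin{lemma}\label{lem:spread}
If $r$ is good, then
\begin{equation}\label{dir}
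\int_{T-r^2}^T\int_{D_{r/2}}|\nabla w|^2\le Cr^2,
\end{equation}
and there is $t_r\in[T-r^2,T-r^2/2]$ such that
\begin{equation}\label{spread}
\int_{D_{\lambda r}}u(t_r)\le C\lambda\qquad\forall\lambda\in(0,1/2].
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi\in C_0^\infty(D_r)$ with $0\le\varphi\le1$, $\varphi=1$ on
$D_{r/2}$ and $|\nabla\varphi|\le C/r$. By \eqref{w} we have
$w_t\ge d\Delta w+d|\nabla w|^2-1$, and hence
\[
\frac d{dt}\int\varphi^2w\ge\frac d2\int\varphi^2|\nabla w|^2-C.
\]
By \eqref{harn}, $0\le w-\ln I(r)\le C+5\ln(r/|x|)$ on $Q_r$. Consequently
$\int\varphi^2w$ varies by at most $Cr^2$ on $[T-r^2,T]$, and
\begin{equation}\label{dir2}
\iint_{Q_r}\varphi^2|\nabla w|^2\le Cr^2.
\end{equation}
This proves \eqref{dir}.

Let $h=\ln(1+r^2u)$ and $g=r^2u/(1+r^2u)\in[0,1]$. The first equation of
\eqref{sys} and Young's inequality give
\begin{align*}
\frac d{dt}\int\varphi^2h
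&\ge\int(\varphi^2\nabla h-2\varphi\nabla\varphi)\cdot(\nabla h-\chi g\nabla w)
-\int\varphi^2gv\\
&\ge\frac12\int\varphi^2|\nabla h|^2-C\int\varphi^2|\nabla w|^2-C.
\end{align*}
Since $0\le\int\varphi^2h\le mr^2$, we deduce from \eqref{dir2} that
$\iint_{Q_r}\varphi^2|\nabla h|^2\le Cr^2$. Hence
$\int_{D_{r/2}}|\nabla h(t_r)|^2\le C$ for some $t_r\in[T-r^2,T-r^2/2]$. The
mean of $h$ over $D_{r/2}$ is at most $4m/\pi$. By \eqref{MT},
\[
r^4\int_{D_{r/2}}u(t_r)^2\le\int_{D_{r/2}}e^{2h(t_r)}\le Cr^2,
\]
and \eqref{spread} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Loss of mass}

As in \cite{JL}, we pass to the accumulated mass. Define
\[
M(\ell,t)=\int_{D_\ell}u(t),\qquad
\mathcal M(r)=\max_{T-r^2\le t\le T}M(r,t).
\]
The function $\mathcal M$ is nondecreasing, and $0\le\mathcal M\le m$.

\begin{lemma}\label{lem:loss}
For every $\eps>0$ there are $\lambda\in(0,1/2]$ and $\eta>0$, independent of
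$T$, such that for every good radius $r$ with $\mathcal M(r)\ge\eps$
\begin{equation}\label{loss}
\mathcal M(\lambda r/2)\le\mathcal M(r)-\eta+2\pi br^4.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\lambda$ so that the right-hand side of \eqref{spread} is at most
$\eps/2$, and put $a=\lambda r$. Integration of the first equation of
\eqref{sys} over $D_\ell$ gives
\[
M_t\le M_{\ell\ell}-FM_\ell+\pi b\ell^2,\qquad F:=\frac1\ell+\chi w_\ell.
\]
For $0<\ell\le r$ and $T-r^2\le t\le T$ consider
\[
N(\ell,t)=\mathcal M(r)-M(\ell,t)+\pi br^2(t-T+2r^2).
\]
This function is positive and nonincreasing in $\ell$. It satisfies
$N_t\ge N_{\ell\ell}-FN_\ell$, and $N(\ell,t_r)\ge\eps/2$ for $\ell\le a$. Thus
$L=\ln N$ obeys $L_t\ge L_{\ell\ell}+L_\ell^2-FL_\ell$.

Take $\psi\in C_0^\infty(a/2,a)$ with $\int_0^a\psi^2d\ell=a$ and
$|\psi|+a|\psi'|\le C$. Then
\begin{align*}
\frac d{dt}\int_0^a\psi^2L\,d\ell
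&\ge\int_0^a\big(\psi^2L_\ell^2-(2\psi'+\psi F)\psi L_\ell\big)d\ell\\
&\ge-\frac14\int_0^a(2\psi'+\psi F)^2d\ell
\ge-\frac Ca\Big(1+\int_{D_a}|\nabla w|^2\Big).
\end{align*}
We integrate from $t_r$ and use \eqref{dir} and the monotonicity of $L$ in
$\ell$. For all $t\in[t_r,T]$ this gives
\[
L(a/2,t)\ge\frac1a\int_0^a\psi^2L(\ell,t)\,d\ell
\ge\ln\frac\eps2-\frac C{\lambda^2}=:\ln\eta.
\]
Hence $M(a/2,t)\le\mathcal M(r)-\eta+2\pi br^4$ on $[t_r,T]$. This interval
contains $[T-a^2/4,T]$, which proves \eqref{loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\lambda$ and $\eta$ be as in Lemma~\ref{lem:loss}. Choose $r_0\le r_*$ with
$4\pi br_0^4\le\eta$, and define
\[
r_{n+1}=\frac{\lambda\pi v_*}{2m}\,r_n^3.
\]
By Lemma~\ref{lem:good}, for each $n$ there is a good radius $r\le r_n$ with
$r_{n+1}\le\lambda r/2$. If $\mathcal M(r_{n+1})\ge\eps$, then
$\mathcal M(r)\ge\eps$, and \eqref{loss} gives
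\[
\mathcal M(r_{n+1})\le\mathcal M(r_n)-\eta/2.
\]
As $\mathcal M$ is nondecreasing with values in $[0,m]$, we must have
$\mathcal M(r_n)<\eps$ for the first integer $n>2m/\eta$. Take $\rho=r_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\rho$ be given by Theorem~\ref{thm:conc} for $\eps=\eps_0/m$, and let
$\rho'=\rho\min\{1/4,\eps/m\}$. If $|x|\le\rho/2$, then
$D_{\rho'}(x)\subset D_\rho$. If $|x|>\rho/2$, then $D_{\rho'}(x)$ lies in a
sector with vertex at the origin and angle at most $2\pi\rho'/\rho$. By symmetry
this sector carries mass at most $m\rho'/\rho\le\eps$. Therefore
\[
\Theta_{\rho'}(T)\le\eps_0\qquad\forall T\in J,\ T\ge t_0+\tau_0.
\]
Item~\ref{it:sg} of Theorem~\ref{thm:sg} now yields
\begin{equation}\label{final}
\|u(t)\|_\infty+\|v(t)\|_{W^{1,4}}\le C\qquad
\forall t\in J,\ t\ge t_0+2\tau_0.
\end{equation}

Suppose that $\Tm<\infty$. By \eqref{basic}, condition \eqref{H} holds on
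$J=[\Tm/2,\Tm)$. With $\tau_0=\min\{1,\Tm/8\}$, estimate \eqref{final}
contradicts Proposition~\ref{prop:loc}. This proves Item~1.

Under the hypothesis of Item~2, Duhamel's formula and the lower bound in
\eqref{gauss} give, for $t\ge1$,
\begin{equation}\label{lower}
v(x,t)\ge\int_{1/2}^1e^{-s}\int G_s(x,y)B_2(y,t-s)\,dy\,ds\ge v_*,
\end{equation}
where $v_*>0$ depends only on $\Omega$, $d$ and $b_*$. Then \eqref{basic} implies
\[
\limsup_{t\to\infty}\int(2u+v)\le\frac{3b|\Omega|}{\min\{1,v_*/2\}}.
\]
Thus \eqref{H} holds on some interval $[t_0,\infty)$ with $m$ and $v_*$
independent of the initial data. Item~2 follows from \eqref{final} with
$\tau_0=1$ and the embedding $W^{1,4}\subset L_\infty$. \qed

\section{Examples}\label{sec:ex}

Symmetry was used only in Section~\ref{sec:rad}. We give two applications of
Theorem~\ref{thm:sg} in an arbitrary smooth bounded convex domain
$\Omega\subset\R^2$.

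\subsection{Example 1: few offenders or fast diffusion}

Assume that $B_2\ge b_*>0$ pointwise. By comparison,
$v\ge v_*:=\min\{b_*,\min v_0\}$. Hence
$\frac d{dt}\int u\le-v_*\int u+\int B_1$, and
\[
\|u(t)\|_1\le m_0:=\max\Big\{\|u_0\|_1,\ \frac1{v_*}\sup_{t\ge0}\|B_1(t)\|_1\Big\}.
\]
By \eqref{basic}, condition \eqref{H} holds up to $\Tm$. Since
$\Theta_\rho\le m_0^2$, Item~\ref{it:sg} of Theorem~\ref{thm:sg} shows that the
solution is global and bounded whenever
\[
m_0\le\frac{\sqrt2\,d^{3/2}}{c_\Omega\,\chi(\chi+2d)}.
\]
No smallness of $v_0$, $B_2$ or their derivatives is required. For any given
data and any $\chi$, the condition holds once $d$ is large enough.

\subsection{Example 2: weak logistic damping}

Add $\alpha u-\mu u^2$, with $\alpha\in\R$ and $\mu>0$, to the right-hand side
of the first equation of \eqref{sys}. For this model Heihoff \cite{Hei}
constructed generalized solutions, and he obtained classical ones when the
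exponent $2$ is replaced by a larger number. We show that for all
$\chi,d,\mu>0$ and arbitrary data the classical solution is global, and that it
is bounded if $\inf_t\int B_2>0$.

The local theory is unchanged. The added term is bounded from above, so
Proposition~\ref{prop:boot} and Sections~\ref{sec:v}--\ref{sec:sg} remain valid
with a larger $b$. Integration of the two equations gives
\[
\frac d{dt}\int(u+v)+\int(u+v)+\frac\mu2\|u\|_2^2
\le\Big(2b+\frac{(\alpha+1)^2}{2\mu}\Big)|\Omega|.
\]
Hence the mass is bounded, and $\int_s^t\|u\|_2^2$ is at most a constant
multiple of $1+t-s$.

Take $J=[t_0,\Tm)$. If $\Tm<\infty$, then \eqref{H} holds on $J$ because
$v\ge e^{-t}\min v_0$. If $\inf_t\int B_2>0$, it holds by this bound and
\eqref{lower}. In both cases \eqref{iiss} shows that
\[
V(t)\le V(s)-\frac k2(t-s)+C_1(1+t-s)
\]
on every interval $[s,t]\subset J$ on which $Z\ge k$, with $C_1$ independent of
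$k$. For $k=\max\{1,2C_1\}$ we get $V\le\max\{V(t_0),\ln2\}+C_1$ on $J$. Thus
$\|u\|_2$ is bounded on $J$, and Propositions~\ref{prop:loc}
and~\ref{prop:boot} give both assertions.

\section{Conclusion}\label{sec:conc}

We have shown that radial hotspots in the planar urban crime model cannot become
singular, whatever the parameters and the size of the data. The choice of the
space for the attractiveness was decisive. Measuring only the negative part of
$\Delta\ln v$ gives an ISS estimate which matches the bilinear term in the
density equation, and it reduces regularity to the condition \eqref{sg} on the
local mass.

This reduction holds without symmetry. For general data, a finite blow-up time
therefore requires $\limsup_{t\to\Tm}\Theta_\rho(t)\ge\eps_0$ for every
$\rho>0$. Excluding such a concentration remains open. The argument of
Section~\ref{sec:rad} relies on a fixed centre, and it does not cover aggregates
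which move rapidly while they contract.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here $\Omega\subset\R^2$ is bounded, smooth and convex.

\begin{proposition}[Gagliardo--Nirenberg inequalities \cite{Nir}]
There is $c_\Omega>0$ such that for all $f\in H^1(\Omega)$
\begin{equation}\label{GN}
\|f\|_4^4\le c_\Omega\|f\|_2^2\|f\|_{H^1}^2,\qquad
\|f\|_2^4\le c_\Omega\|f\|_1^2\|f\|_{H^1}^2.
\end{equation}
\end{proposition}

\begin{proposition}[Moser--Trudinger inequality \cite{Tru}]
There is an absolute constant $c$ such that for every disk $D$ and every
$h\in H^1(D)$ with mean $\bar h$
\begin{equation}\label{MT}
\frac1{|D|}\int_De^{2h}\le c\exp\Big(2\bar h+c\int_D|\nabla h|^2\Big).
\end{equation}
\end{proposition}

\begin{proposition}[Convexity inequality \cite{Lio}]\label{prop:convex}
If $f\in C^2(\overline\Omega)$ and $\partial_\nu f=0$ on $\partial\Omega$, then
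$\partial_\nu|\nabla f|^2\le0$ on $\partial\Omega$.
\end{proposition}

\begin{proposition}[Heat kernel bounds \cite{EI,LY}]
Let $G$ be the Neumann kernel of $\partial_t-d\Delta$ in $\Omega$. There is
$c=c(\Omega,d)$ such that for $0<s\le1$ and $x,y\in\overline\Omega$
\begin{equation}\label{gauss}
\begin{gathered}
G_s(x,y)\ge\frac1{cs}\,e^{-c|x-y|^2/s},\\
G_s(x,y)+\sqrt s\,|\nabla_{x,y}G_s(x,y)|\le\frac cs\,e^{-|x-y|^2/(cs)}.
\end{gathered}
\end{equation}
\end{proposition}

\end{document}
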